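\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Rapid Mixing beyond Uniqueness from Pairs of Updates}
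\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hardcore model gives each independent set $S$ of a graph the weight $\lambda^{|S|}$. Chen, Chen, Chen, Yin, and Zhang proved that on random $\Delta$-regular graphs its Glauber dynamics mixes rapidly for $\lambda<1/(2\sqrt{\Delta-1}-1)$, which for large $\Delta$ is far above the tree-uniqueness threshold. G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller later found a short proof that goes through an auxiliary birth-death chain and its pinned versions.

We give a shorter proof that involves no chain other than the Glauber dynamics. Updates at non-adjacent vertices commute, and updates at adjacent vertices interact only when both vertices are unoccupied. These two facts reduce the spectral gap to the minimum eigenvalue of the graph in a few lines.

Chen et al.\ also gave two mixing criteria for distributions on downward closed set families, one through variance and one through entropy. We derive both from a single inequality, again checked one pair of updates at a time. The earlier short proof does not cover the entropy criterion, and the previous proofs of it use localization schemes.
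\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. The hardcore model on $G$ with \emph{fugacity} $\lambda>0$ is the distribution
\[
  \mu(S):=\frac{\lambda^{|S|}}{Z}
\]
on the independent sets $S$ of $G$, where $Z$ is the normalizing constant. The standard way to sample from it is the \emph{Glauber dynamics} $P$. One step chooses a uniformly random vertex $v$ and tosses a coin with heads probability
\[
  p:=\frac{\lambda}{1+\lambda}.
\]
Then $v$ becomes occupied if the coin shows heads and no neighbor of $v$ is occupied, and it becomes unoccupied otherwise. The mixing time $\Tmix(P)$ is the least $t$ such that $\dtv(P^t(S,\cdot),\mu)\le 1/4$ for every $S$.

On graphs of maximum degree $\Delta$, the worst-case behavior changes at the tree-uniqueness threshold $\lambda_c(\Delta)\approx e/\Delta$. Below it, sampling is tractable \cite{Wei06} and the dynamics mixes in $O(n\log n)$ steps \cite{ALO20,CLV21}. Above it, mixing can take exponential time \cite{MWW09}. The slow examples are bipartite, and random regular graphs are expected to behave much better. Chen, Chen, Chen, Yin, and Zhang \cite{CCCYZ25} confirmed this up to fugacity of order $1/\sqrt{\Delta}$. The purpose of this paper is to give an elementary proof of their theorem.

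\begin{theorem}[cf.\ {\cite[Theorem 1.1]{CCCYZ25}}]\label{thm:random}
Fix an integer $\Delta\ge3$ and $\delta\in(0,1)$, and let $\lambda\le\frac{1-\delta}{2\sqrt{\Delta-1}-1}$. With probability $1-o(1)$, the hardcore model on a uniformly random $\Delta$-regular graph with $n$ vertices satisfies
\[
  \Tmix(P)=O\Big(\frac{n^2}{\delta\sqrt{\Delta}}\Big).
\]
\end{theorem}

Randomness enters only through the minimum eigenvalue of the adjacency matrix $A_G$. Write $\lambda^\star:=-\lambda_{\min}(A_G)$.

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{CCCYZ25}}]\label{thm:eigen}
Let $\delta\in(0,1)$, and let $G$ be a graph on $n$ vertices with $\lambda(\lambda^\star-1)\le1-\delta$. Then $P$ has spectral gap at least $\frac{\delta}{(1+\lambda)n}$, and
\[
  \Tmix(P)=O\Big(n\log n+\frac{(1+\lambda)n}{\delta}\big(1+n\log(1+\lambda)\big)\Big).
\]
In particular, $\Tmix(P)=O(n^2/\delta)$ when $\lambda\le1$.
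\end{theorem}

The constants in $O(\cdot)$ are absolute. The hypotheses and the gap are those of \cite{CCCYZ25}, where the two mixing bounds are $O(\frac{n^2}{\delta}\log\Delta)$ and $O(\frac{n^2}{\delta}\log\frac1\lambda)$. (The latter vanishes at $\lambda=1$, so it should be read with $\lambda$ bounded away from $1$.) The bounds above are slightly smaller because we use a warm start.

\subsection{Criteria for rapid mixing of Glauber dynamics}

In \cite{CCCYZ25}, the hardcore result is an instance of a general criterion, which we also reprove. Let $\XX\subseteq2^{[n]}$ be closed under taking subsets, with $|\XX|\ge2$. Let $\mu$ be a distribution with support $\XX$, and put $\mu_{\min}:=\min_{S\in\XX}\mu(S)$. The Glauber dynamics $P$ chooses a uniform $i\in[n]$ and resamples the membership of $i$ from $\mu$, given all other coordinates.

We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. For $S\in\XX$, let $V_S:=\{i\notin S: S+i\in\XX\}$. The \emph{marginal ratios} $r_S$ and the \emph{pairwise dependency matrix} $M_S$ of \cite{CCCYZ25} are indexed by $V_S$ and given by
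\[
  r_S(i):=\frac{\mu(S+i)}{\mu(S)},\qquad
  M_S(i,j):=\frac{\mu(S+i+j)\,\mu(S)}{\mu(S+i)\,\mu(S+j)}-1\quad(i\ne j),\qquad M_S(i,i):=0.
\]
Let $r_{\max}:=\max_{S,i}r_S(i)$.

\begin{theorem}[{\cite[Theorem 1.8]{CCCYZ25}}]\label{thm:entropy}
Suppose that
\begin{equation}\label{eq:strong}
  M_S\preceq I\qquad\text{whenever }V_S\neq\varnothing.
\end{equation}
Then $P$ satisfies the modified log-Sobolev inequality with constant $\frac1{(1+r_{\max})n}$, and
\[
  \Tmix(P)=O\Big((1+r_{\max})\,n\,\max\Big\{1,\log\log\frac1{\mu_{\min}}\Big\}\Big).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{CCCYZ25}}]\label{thm:variance}
Let $\delta\in(0,1]$, and suppose that
\begin{equation}\label{eq:weak}
  M_S\preceq I+(1-\delta)\,\diag(r_S)^{-1}\qquad\text{whenever }V_S\neq\varnothing.
\end{equation}
Then $P$ has spectral gap at least $\frac\delta{(1+r_{\max})n}$, and
\[
  \Tmix(P)=O\Big((1+r_{\max})\,\frac n\delta\,\log\frac1{\mu_{\min}}\Big).
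\]
\end{theorem}

\subsection{Examples and applications}

Two examples from \cite{CCCYZ25} illustrate the criteria. Our proofs do not use them.

\begin{example}[Hardcore model]
Here $r_S\equiv\lambda$ and $M_S=-A_{G[V_S]}$. By eigenvalue interlacing, the hypothesis of Theorem~\ref{thm:eigen} implies \eqref{eq:weak}.
\end{example}

\begin{example}[Matroids]
Give each independent set $S$ of a matroid the weight $\lambda^{|S|}$. Then $I-M_S$ is block diagonal, with one all-ones block for each parallel class of the contraction by $S$. So \eqref{eq:strong} holds, and for fixed $\lambda$ the mixing time is $O(n\log n)$.
\end{example}

The bounds of \cite{CCCYZ25} for uniform matchings and $b$-matchings concern the boundary case $\delta=0$. They need additional spectral independence estimates, and we do not revisit them.

\subsection{Proof outline}

\paragraph{The hardcore model.}
Theorems~\ref{thm:random} and~\ref{thm:eigen} rest on the following bound.

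\begin{proposition}\label{prop:gap}
For every graph $G$ and every $\lambda>0$, the spectral gap of $P$ is at least $(1-p\lambda^\star)/n$.
\end{proposition}

The operator $n(I-P)$ is a sum of orthogonal projections, one for each vertex, and we expand its square. Non-adjacent pairs contribute nonnegative terms. Adjacent pairs contribute exactly a quadratic form in $A_G$, evaluated at a vector that carries a fraction $p$ of the Dirichlet form. This is the whole argument; it appears in Section~\ref{sec:gap}.

\begin{remark}[Comparison with earlier proofs]
The proof in \cite{CCCYZ25} combines a trickle-down theorem for the field dynamics, based on \cite{AKV24}, with spectral stability \cite{CE22} and a limiting comparison of chains. The simplest proof we know of is that of G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller \cite{GJMPPS26}, who adapt the Bochner method of \cite{BCDP06,KKO13}. They pass to a birth-death chain, introduce a pinned chain for each vertex, prove a commutator identity relating these chains, and integrate it by parts. They then apply interlacing to each conditioned graph and compare the result with $P$. The proof of Proposition~\ref{prop:gap} needs none of these steps.

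It shares with \cite{GJMPPS26} the principle that a gap follows from bounding the square of the generator. Squaring a sum of projections and discarding the commuting pairs is also an old device, used for instance by Knabe \cite{Kna88}. Expansions into pairs of single-site updates have recently been applied to other spin systems \cite{Wan26,BLO26,CL26}. For colorings, Haqi \cite{Haq26} collects the cross terms of an accelerated chain into an adjacency form; see also \cite{Sch26}. Our observation is that for the hardcore model the cross terms of the Glauber dynamics itself already have this form.
\end{remark}

\paragraph{Downward closed families.}
To treat variance and entropy together, let $\phi$ be either $a\mapsto a^2$ on $\R$ or $a\mapsto a\log a$ on $\R_{>0}$. Its Bregman divergence
\[
  B(a,b):=\phi(a)-\phi(b)-\phi'(b)(a-b)
\]
equals $(a-b)^2$ or $a\log\frac ab-a+b$, respectively. In both cases $B$ is nonnegative and jointly convex. For a function $f$ from $\XX$ to the domain of $\phi$, define
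\[
  H(f):=\E_\mu[\phi(f)]-\phi(\E_\mu f),\qquad
  W(f):=\sum_{S\in\XX}\sum_{i\in V_S}\mu(S+i)\,B\big(f(S+i),f(S)\big).
\]
Thus $H$ is the variance or the entropy. Theorems~\ref{thm:entropy} and~\ref{thm:variance} follow from the next statement.

\begin{proposition}\label{prop:functional}
If $\phi(a)=a\log a$ and \eqref{eq:strong} holds, then $H\le W$. If $\phi(a)=a^2$ and \eqref{eq:weak} holds, then $\delta H\le W$.
\end{proposition}

In Section~\ref{sec:general} we prove that $W-H$, respectively $W-\delta H$, decreases to zero along a birth-death semigroup. One computation covers both cases.

\begin{remark}[Comparison with earlier proofs]
The entropy inequality $H\le W$ is of the type introduced by Wu \cite{Wu00} for Poisson measures. Under \eqref{eq:strong} it was proved by Chen and Wang \cite{CW26}, more generally on $\mathbb N^d$, using Poisson stochastic localization. For $\phi(a)=a^2$, our Lemma~\ref{lem:key} is the Bochner inequality of \cite{GJMPPS26}, proved here without pinned chains. The authors of \cite{GJMPPS26} note that their approach does not recover Theorem~\ref{thm:entropy}.

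The semigroup method is due to Bakry and \'Emery \cite{BE85}. Its discrete entropic form \cite{CDP09,DP13} differentiates the Dirichlet form $\EE(f,\log f)$. This pairs increments of $f$ with increments of $\log f$, and a semidefinite hypothesis does not directly control such a pairing. Differentiating $W$ instead leaves a true quadratic form. The use of joint convexity of $B$ along a semigroup goes back to work on one-dimensional chains by Chafa\"{\i} \cite{Cha06} and Chafa\"{\i} and Joulin \cite{CJ13}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics of Markov chains}

Inner products and norms are those of $L^2(\mu)$. Let $P_i$ be the update at coordinate $i$. It acts on functions as conditional expectation given the other coordinates, so it is an orthogonal projection. Hence $P=\frac1n\sum_iP_i$ is self-adjoint, with eigenvalues in $[0,1]$. The chain is irreducible, because every state is connected to $\varnothing$ by deletions. Its \emph{spectral gap} $\gamma$ is the least nonzero eigenvalue of $I-P$.

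For any distribution $\nu$ on the state space, $\nu P^t/\mu-1=P^t(\nu/\mu-1)$. The Cauchy--Schwarz inequality therefore gives the standard estimate
\begin{equation}\label{eq:l2}
  \dtv(\nu P^t,\mu)\le\frac12e^{-\gamma t}\,\norm{\nu/\mu-1}\le\frac12e^{-\gamma t}\Big(\max_S\frac{\nu(S)}{\mu(S)}\Big)^{1/2}.
\end{equation}

\subsection{Functional inequalities and mixing time}

The Dirichlet form of $P$ is $\EE_P(f,g):=\inner{f}{(I-P)g}$. The bound $\gamma\ge\kappa$ is equivalent to the Poincar\'e inequality $\kappa\Var_\mu f\le\EE_P(f,f)$ for all $f$. The \emph{modified log-Sobolev inequality} with constant $\kappa$ states that $\kappa\,\Ent_\mu f\le\EE_P(f,\log f)$ for all $f>0$.

\begin{lemma}\label{lem:mlsi}
If $P$ satisfies both inequalities with constant $\kappa\in(0,1]$, then
\[
  \Tmix(P)=O\big(\kappa^{-1}\max\{1,\log\log(1/\mu_{\min})\}\big).
\]
\end{lemma}

This is standard in continuous time \cite{BT06}. Since $P$ runs in discrete time and need not be lazy, we include a proof in Appendix~\ref{app}. The lemma is used only for Theorem~\ref{thm:entropy}.

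\subsection{Random regular graphs}

The following is the only external result that we need beyond textbook facts. The earlier proofs of Theorem~\ref{thm:random} use it as well.

\begin{lemma}[\cite{Fri08,Bor20}]\label{lem:friedman}
Fix $\Delta\ge3$ and $\varepsilon>0$. A uniformly random $\Delta$-regular graph on $n$ vertices satisfies $\lambda^\star\le2\sqrt{\Delta-1}+\varepsilon$ with probability tending to $1$ as $n\to\infty$ with $n\Delta$ even.
\end{lemma}

\section{Proof of Main Results}

\subsection{Spectral gap for the hardcore model}\label{sec:gap}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $Q_v:=I-P_v$, an orthogonal projection, and let $Q:=\sum_vQ_v=n(I-P)$. Fix a function $f$ and set
\[
  g_v:=Q_vf,\qquad x_v(S):=g_v(S)\,\mathbf 1[v\notin S].
\]
Call $v$ \emph{blocked} in $S$ if it has a neighbor in $S$. The update at a blocked vertex does nothing, so $g_v(S)=0$ there. We make three observations.
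\begin{enumerate}
\item \emph{If $u\ne v$ are not adjacent, then $\inner{g_u}{g_v}\ge0$.}
An update reads only the neighbors of its vertex and writes only that vertex, so $P_u$ and $P_v$ commute. Hence $Q_uQ_v$ is an orthogonal projection, and $\inner{g_u}{g_v}=\inner{f}{Q_uQ_vf}\ge0$.

\item \emph{If $u,v$ are adjacent, then $g_ug_v=x_ux_v$.}
This is clear when $S$ contains neither vertex. If $S$ contains one of them, the other is blocked and both sides vanish.

\item \emph{$\norm{x_v}^2=p\norm{g_v}^2$.}
The states in which $v$ is not blocked come in pairs $S,S+v$, with conditional probabilities $1-p$ and $p$. On such a pair $g_v$ takes the values $-pd$ and $(1-p)d$, where $d=f(S+v)-f(S)$. So the contributions of $S$ and $S+v$ to $\norm{g_v}^2$ are in the ratio $p:(1-p)$.
\end{enumerate}
Let $x=(x_v)_{v\in V}$. The three observations and the bound $x^\top A_Gx\ge-\lambda^\star\sum_vx_v^2$ give
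\[
  \norm{Qf}^2=\sum_{u,v}\inner{g_u}{g_v}
  \ \ge\ \sum_v\norm{g_v}^2+\E_\mu\big[x^\top A_G\,x\big]
  \ \ge\ (1-p\lambda^\star)\sum_v\norm{g_v}^2
  =(1-p\lambda^\star)\inner{f}{Qf}.
\]
Taking $f$ to be an eigenfunction shows that every nonzero eigenvalue of $Q$ is at least $1-p\lambda^\star$.
\end{proof}

\subsection{Mixing time for the hardcore model}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
By Proposition~\ref{prop:gap},
\[
  \gamma\ge\frac{1-p\lambda^\star}{n}=\frac{1-\lambda(\lambda^\star-1)}{(1+\lambda)n}\ge\frac{\delta}{(1+\lambda)n}.
\]
Run the chain from any state for $t_0:=\lceil n\log(8n)\rceil$ steps. With probability at least $7/8$, every vertex is chosen at least once. Let $\nu$ be the law at time $t_0$ conditioned on this event, which is independent of the coins. To end at $S$, the last coin of each $v\in S$ must show heads. Hence
\[
  \nu(S)\le p^{|S|}\le\lambda^{|S|}=Z\mu(S)\le(1+\lambda)^n\mu(S).
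\]
By \eqref{eq:l2}, the distance from $\mu$ at time $t_0+t$ is at most $\frac18+\frac12e^{-\gamma t}(1+\lambda)^{n/2}$. This is at most $\frac14$ once $\gamma t\ge\log4+\frac n2\log(1+\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The hypothesis gives $\lambda\le1/\sqrt{\Delta-1}<1$. By Lemma~\ref{lem:friedman} with $\varepsilon=\delta/2$, with probability $1-o(1)$ we have
\[
  \lambda(\lambda^\star-1)\le\lambda\big(2\sqrt{\Delta-1}-1\big)+\lambda\delta/2\le1-\delta/2.
\]
Theorem~\ref{thm:eigen}, applied with $\delta/2$, gives $\Tmix(P)=O(n\log n+(n+\lambda n^2)/\delta)$. Since $\Delta<n$, this is $O(n^2/(\delta\sqrt\Delta))$.
\end{proof}

\subsection{Downward closed families}\label{sec:general}

For $i\in V_S$, write $D_if(S):=f(S+i)-f(S)$. As in \cite{KKO13,GJMPPS26}, consider the birth-death generator $L=\sum_jL_j$, where
\[
  L_jf(S):=\begin{cases}
    r_S(j)\,D_jf(S),& j\in V_S;\\
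    f(S-j)-f(S),& j\in S;\\
    0,&\text{otherwise.}
  \end{cases}
\]
It is irreducible, and it is reversible because $\mu(S)r_S(j)=\mu(S+j)$. Its Dirichlet form is
\[
  \EE_L(f,g):=-\inner{f}{Lg}=\sum_{S\in\XX}\sum_{i\in V_S}\mu(S+i)\,D_if(S)\,D_ig(S).
\]
Let $f_t:=e^{tL}f_0$. Then $f_t$ stays in the domain of $\phi$ and converges to the constant $\E_\mu f_0$. Moreover,
\begin{equation}\label{eq:dH}
  \ddt H(f_t)=-\EE_L\big(f_t,\phi'(f_t)\big).
\end{equation}

\begin{lemma}\label{lem:key}
Write $f=f_t$, and define $x_S\in\R^{V_S}$ by $x_S(i):=r_S(i)D_if(S)$. Then
\[
  \ddt\big(W(f_t)-H(f_t)\big)\le\sum_{S\in\XX}\mu(S)\,\phi''(f(S))\;x_S^\top(M_S-I)\,x_S.
\]
\end{lemma}

\begin{proof}
The partial derivatives of $B$ are $\partial_1B(a,b)=\phi'(a)-\phi'(b)$ and $\partial_2B(a,b)=-\phi''(b)(a-b)$. In particular,
\begin{equation}\label{eq:partial}
  \mu(S+i)\,\partial_2B\big(f(S+i),f(S)\big)=-\mu(S)\,\phi''(f(S))\,x_S(i).
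\end{equation}
By the chain rule, $\ddt W(f_t)=\sum_{i,j}K_{ij}$, where
\[
  K_{ij}:=\sum_{S:\,i\in V_S}\mu(S+i)\;\nabla B\big(f(S+i),f(S)\big)\cdot\big(L_jf(S+i),\,L_jf(S)\big).
\]

\emph{Diagonal terms.} We have $L_if(S+i)=-D_if(S)$ and $L_if(S)=x_S(i)$. So \eqref{eq:partial} gives
\begin{equation}\label{eq:diagonal}
  \sum_iK_{ii}=-\EE_L\big(f,\phi'(f)\big)-\sum_S\mu(S)\,\phi''(f(S))\,x_S^\top x_S.
\end{equation}

\emph{Off-diagonal terms.} Fix $i\ne j$. If $j\notin S\cup V_S$, then $S+i+j\notin\XX$ by downward closure, and the term of $S$ in $K_{ij}$ vanishes. The remaining terms can be grouped by the set $T=S-j$, which satisfies $i,j\in V_T$. The group of $T$ consists of $S=T$ and, if $T+i+j\in\XX$, also $S=T+j$. Put
\[
  y:=\big(f(T+i),f(T)\big),\qquad z:=\big(f(T+i+j),f(T+j)\big),\qquad w:=\mu(T+i+j).
\]
If $T+i+j\notin\XX$, then $w=0$, and we give the first coordinate of $z$ any positive value. The definition of $M_T$ says that $w=\mu(T+i)\,r_T(j)\,(1+M_T(i,j))$. Therefore the vector $\mu(S+i)\big(L_jf(S+i),L_jf(S)\big)$ equals
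\begin{align*}
  &w\,(z-y)-\big(0,\ \mu(T+i)\,M_T(i,j)\,x_T(j)\big) &&\text{for }S=T,\\
  &w\,(y-z) &&\text{for }S=T+j.
\end{align*}
By \eqref{eq:partial}, the group of $T$ contributes
\[
  -w\,\big(\nabla B(z)-\nabla B(y)\big)\cdot(z-y)\;+\;\mu(T)\,\phi''(f(T))\,x_T(i)\,M_T(i,j)\,x_T(j).
\]
The first term is at most $0$, because $B$ is convex. Sum over $T$ and over $i\ne j$, add \eqref{eq:diagonal}, and subtract \eqref{eq:dH}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functional}]
Both $W(f_t)$ and $H(f_t)$ tend to $0$ as $t\to\infty$. Under \eqref{eq:strong}, Lemma~\ref{lem:key} shows that $W(f_t)-H(f_t)$ is nonincreasing. It is therefore nonnegative at $t=0$.

Now let $\phi(a)=a^2$ and assume \eqref{eq:weak}. The right-hand side in Lemma~\ref{lem:key} is at most
\[
  2(1-\delta)\sum_S\sum_{i\in V_S}\mu(S)\frac{x_S(i)^2}{r_S(i)}=2(1-\delta)\,\EE_L(f_t,f_t)=-(1-\delta)\ddt H(f_t).
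\]
So $W(f_t)-\delta H(f_t)$ is nonincreasing, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:entropy} and~\ref{thm:variance}]
For $i\in V_S$ we have $\mu(S)P(S,S+i)=\frac{\mu(S+i)}{(1+r_S(i))n}$. Comparing the Dirichlet forms term by term gives
\[
  \EE_L(f,g)\le(1+r_{\max})\,n\,\EE_P(f,g)\qquad\text{for }g=f\text{ and for }g=\log f.
\]
For $\phi(a)=a^2$ we have $W(f)=\EE_L(f,f)$. So Proposition~\ref{prop:functional} gives the gap in Theorem~\ref{thm:variance}, and \eqref{eq:l2} with a point mass $\nu$ gives the mixing time.

For $\phi(a)=a\log a$ we have $B(a,b)\le B(a,b)+B(b,a)=(a-b)(\log a-\log b)$, and hence $W(f)\le\EE_L(f,\log f)$. So Proposition~\ref{prop:functional} gives the modified log-Sobolev inequality in Theorem~\ref{thm:entropy}. The Poincar\'e inequality holds with the same constant, by Theorem~\ref{thm:variance} with $\delta=1$. Lemma~\ref{lem:mlsi} then gives the mixing time.
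\end{proof}

\appendix
\section{Missing proof in Section~\ref{sec:prelim}}\label{app}

We pass from continuous to discrete time by a maximal function argument in the manner of \cite{PS15,BHP17}. Since $P$ has no negative eigenvalues, the maximal function can be bounded directly.

\begin{proof}[Proof of Lemma~\ref{lem:mlsi}]
Let $(X_k)_{k\ge0}$ be the chain started from a fixed state. Let $N$ be an independent Poisson variable with mean $t:=\kappa^{-1}\log(128\log(1/\mu_{\min}))$, which is positive because $\mu_{\min}\le1/2$. The density of $X_N$ evolves in $t$ by the semigroup $e^{t(P-I)}$. So the modified log-Sobolev inequality bounds its entropy by $e^{-\kappa t}\log(1/\mu_{\min})=1/128$. By Pinsker's inequality, the law of $X_N$ is within $1/16$ of $\mu$ in total variation.

Fix a set $A$ of states, and put
\[
  g:=\mathbf 1_A-\mu(A),\qquad m:=\lceil3/\kappa\rceil,\qquad U:=\sum_{k\ge m}\big|P^k(I-P)g\big|.
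\]
Since $P^kg\to0$, telescoping gives $|P^kg|\le\min\{1,U\}$ pointwise for all $k\ge m$. On functions of mean zero, the eigenvalues of $P$ lie in $[0,1-\kappa]$. For $k\ge m$, the function $s\mapsto s^k(1-s)$ is nondecreasing on this interval. As $\norm g\le1$, it follows that
\[
  \E_\mu U\le\norm U\le\sum_{k\ge m}\kappa(1-\kappa)^k=(1-\kappa)^m\le e^{-3}<\frac1{16}.
\]
Let $K:=m+\lceil16t\rceil$. Markov's inequality gives $\Pr[N>K-m]\le1/16$. On the complementary event, the conditional mean of $g(X_K)$ given $N$ and $X_N$ is $P^{K-N}g(X_N)$. Hence
\[
  \big|\Pr[X_K\in A]-\mu(A)\big|\le\frac1{16}+\E\min\{1,U(X_N)\}\le\frac1{16}+\frac1{16}+\E_\mu U<\frac14.
\]
The set $A$ and the initial state were arbitrary, so $\Tmix(P)\le K$.
\end{proof}

\end{document}
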